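# Euclidean distance in a subgraph of the grid: a short greedy proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tardos proved that the grid $\frac32\mathbb Z^2$ has an unweighted spanning subgraph in which any two vertices at Euclidean distance $d$ have graph distance between $d-O(1)$ and $d+o(d^{5/6})$. We give a short, self-contained proof based on one greedy rule and the pigeonhole principle. It also improves the error to $O(d^{4/5})$. We then give short proofs of stronger forms of their two other theorems, on nets and on cutting a convex body into round pieces.

## 1. Introduction

Write $|p-q|$ for Euclidean distance and $d_H$ for distance in a graph $H$. Erdős and others asked whether some unweighted graph $H$ on $\mathbb Z^2$ satisfies $d_H(p,q)=|p-q|+O(1)$; see [4] for the history. This question is open, and we do not settle it.

**Previous results.** Put $d=|p-q|$. Pach, Pollack and Spencer [3] achieved error $\varepsilon d+O_\varepsilon(1)$ with a graph depending on $\varepsilon$. Radin and Sadun [5] obtained error $o(d)$ using the pinwheel tiling. With real edge lengths allowed, Burago and Ivanov [1] obtained error $O(1)$ with a nonplanar graph, and Cai, Chen, Du, Filtser, Pettie and Skora [2] obtained $O(d^{8/9})$ on the square grid.

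The best unweighted result I know of is the main theorem of Pach and Tardos [4, Theorem 4]. It is the statement below with $o(d^{5/6})$ in place of $O(d^{4/5})$. Their proof gives the exponent $(11+4\sqrt6)/25\approx0.832$.

**Theorem 1.** *The square grid graph on $\frac32\mathbb Z^2$ has an unweighted spanning subgraph $H$ such that, for all vertices $p,q$,*
$$|p-q|-O(1)\;\le\; d_H(p,q)\;\le\;|p-q|+O\big(|p-q|^{4/5}\big).$$

**What is new.** As in [2, 4], we build well-separated fast roads in many directions. The difficulty is that the roads obstruct one another.

In [4], the lines carrying the roads are fixed in advance, at doubly exponentially growing scales. Crossings within one scale are controlled by angle estimates. A road of a larger scale may obstruct a long stretch of a line, so paths must be diverted along it. Each pair of points is routed along two lines, and the growth of the scales is tuned to bring the exponent below $5/6$.

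Here each road has many parallel lanes to choose from, and it *takes the least obstructed one*. It is then enough to count obstructed points (Lemma 3). No angles or diversions occur, each pair of points uses a single lane, and the scales are the powers of two.

**What is borrowed.** The idea of separated roads is from [2]. The use of two edge lengths, the lower-bound argument and the final 3-or-5 gadget follow [4]. All of these are proved in full below.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 treat the other results of [4].

## 2. Proof of Theorem 1

Fix a power of two $k_0$, to be chosen in §2.3. An *order* is a power of two $k\ge k_0$. Implied constants may depend on $k_0$ and on the numbers $a,b$ of §2.3, but on nothing else.

### 2.1. Lanes and bundles

For $\sigma\in[0,1]$ and $n,t\in\mathbb Z$, put
$$v_\sigma(n,t)=\big(t+\lfloor\sigma n\rfloor,\; n-t-\lfloor\sigma n\rfloor\big).$$
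For fixed $\sigma$, this is a coordinate system on $\mathbb Z^2$: the point $(x,y)$ has coordinates $n=x+y$ and $t=x-\lfloor\sigma(x+y)\rfloor$. Each coordinate changes by at most 1 along a grid edge. Increasing $n$ by 1 moves the point one step right or up. Moreover,
$$v_\sigma(n,t)=n\,(\sigma,1-\sigma)+(t-\varepsilon)\,(1,-1)\qquad\text{for some }\varepsilon\in[0,1).\tag{1}$$

Take an order $k$, a number $\sigma\in\{0,\frac1k,\frac2k,\dots,1\}$ and integers $i,j$. The points $v_\sigma(n,t)$ with
$$ik^5\le n\le(i+2)k^5,\qquad jk^4\le t<(j+1)k^4$$
form a *rising bundle of order $k$*. Fixing $t$ gives a grid path, called a *lane*. Thus the bundle is the disjoint union of $k^4$ lanes. Reflecting in the $y$-axis gives the *falling* bundles and their lanes.

**Lemma 2.** *For distinct $p,q\in\mathbb Z^2$, there is a bundle of order $k=O(|p-q|^{1/5})$ each of whose lanes passes within $O(k^4)$ of both $p$ and $q$.*

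*Proof.* After reflecting and exchanging $p,q$ if necessary, we have $q-p=D(\rho,1-\rho)$ with $\rho\in[0,1]$ and a positive integer $D\le2|p-q|$. Let $k$ be the least order with $k^5\ge D$, and put $\sigma=\lfloor k\rho\rfloor/k$. Write $p=v_\sigma(n,t)$, and take $i=\lfloor n/k^5\rfloor$ and $j=\lfloor t/k^4\rfloor$.

Each lane of this bundle contains points $p'=v_\sigma(n,t')$ and $q'=v_\sigma(n+D,t')$ with $|t'-t|<k^4$. By (1), $|p'-p|=O(k^4)$ and $|q'-q|=O(k^4+D/k)=O(k^4)$. ∎

### 2.2. Choosing the roads

**Lemma 3.** *There is an absolute constant $K$ with the following property. In every bundle $B$ one can choose a lane $L_B$ and a set of points $R_B\subseteq L_B$, called the road of $B$, so that:*

*(i) if $B$ has order $k$, then $R_B$ contains all but at most $Kk^4$ points of $L_B$;*

*(ii) the roads of any two distinct bundles, of orders $k\le h$, are at distance at least $k$.*

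*Proof.* There are countably many bundles, each offers finitely many choices, and each condition involves at most two bundles. By König's lemma, it suffices to treat any finite family of bundles.

Process the family from the largest order to the smallest, breaking ties arbitrarily. When a bundle $B$ of order $k$ is reached, say that each point of an earlier road *blocks* the grid points at distance less than $k$ from it. Apply this rule:

> Let $L_B$ be a lane of $B$ with the fewest blocked points, and let $R_B$ be the set of its unblocked points.

Then (ii) holds automatically. Since $B$ has $k^4$ disjoint lanes, (i) follows once we show that $B$ contains $O(k^8)$ blocked points.

An *$s$-box* is an $s\times s$ square of grid points. We first note:

$(*)$ For $s\ge k$, the part of one road inside an $s$-box blocks $O(sk)$ points.

Indeed, this part lies on a subpath of its lane with fewer than $2s$ vertices. Cut that subpath into $O(s/k)$ pieces with at most $k$ vertices each. Each piece blocks $O(k^2)$ points.

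Now let $Q$ be a $k^4$-box. We claim that the earlier road points in $Q$ block $O(k^7)$ points in total. Earlier roads have orders $h\ge k$, and we divide them into two classes.

* **Roads of order $h\le k^2$ are few.** For each of the $h+1$ values of $\sigma$, the coordinates $n$ and $t$ vary by less than $2k^4\le2h^4$ on $Q$. This leaves $O(1)$ choices of $(i,j)$ for a rising bundle meeting $Q$, and falling bundles are symmetric. So $Q$ meets $O(h)$ bundles of order $h$, and hence $O(k+2k+4k+\dots+k^2)=O(k^2)$ roads of this class. By $(*)$, their parts in $Q$ block $O(k^2\cdot k^4\cdot k)=O(k^7)$ points.

* **Roads of order $h>k^2$ are far apart.** By (ii), they are at distance at least $2k^2$ from one another, so a $k^2$-box meets at most one of them. Split $Q$ into $k^4$ such boxes. By $(*)$, the parts of these roads in $Q$ block $O(k^4\cdot k^2\cdot k)=O(k^7)$ points.

Finally, by (1), $B$ lies within $O(k^4)$ of a segment of length at most $2k^5$. So the grid points within distance $k$ of $B$ are covered by $O(k)$ boxes of side $k^4$. By the claim, $B$ contains $O(k^8)$ blocked points. ∎

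### 2.3. A grid with two edge lengths

The following is [4, Theorem 14] with the improved exponent.

**Proposition 4.** *Let $0\le a\le1/\sqrt2$ and $b>1$. The edges of the grid $\mathbb Z^2$ can be given lengths in $\{a,b\}$ so that the shortest-path distance $d_w$ satisfies*
$$|p-q|-O(1)\le d_w(p,q)\le|p-q|+O\big(|p-q|^{4/5}\big).$$

*Proof.* Put $c=b+2$, choose $k_0$ with $(b-1)k_0\ge c$, and take the roads given by Lemma 3.

Consider a lane with parameter $\sigma$. The number $\tau=|(\sigma,1-\sigma)|$ lies in $[1/\sqrt2,1]$, so $\tau=a+\theta(b-a)$ for some $\theta\in[0,1]$. Give the edge of the lane from coordinate $n$ to $n+1$ the *nominal length*
$$a+(b-a)\big(\lfloor\theta(n+1)\rfloor-\lfloor\theta n\rfloor\big)\in\{a,b\}.$$
The nominal lengths of $m$ consecutive edges sum to within $b$ of $m\tau$. By (1), the Euclidean distance between the ends of this subpath is within $\sqrt2$ of $m\tau$. Hence:

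$(**)$ The nominal length of a lane between two of its points $u,u'$ differs from $|u-u'|$ by at most $c$.

Give each edge of $L_B$ with both ends in $R_B$ its nominal length. This is unambiguous because the roads are disjoint. Give all other grid edges length $b$.

*Upper bound.* Given $p\ne q$, take the bundle $B$ from Lemma 2, and points $p',q'\in L_B$ within $O(k^4)$ of $p,q$ respectively. Walk from $p$ to $p'$, follow $L_B$ to $q'$, and walk to $q$. The first and last parts cost $O(k^4)$. By (i), all but $O(k^4)$ edges of $L_B$ have their nominal length. So, by $(**)$,
$$d_w(p,q)\le|p'-q'|+O(k^4)\le|p-q|+O\big(|p-q|^{4/5}\big).$$

*Lower bound.* Call an edge *cheap* if it has length $a$. Each cheap edge belongs to exactly one road. A path without cheap edges has length at least $b$ times the distance between its ends, so consider a path from $p$ to $q$ that has cheap edges. Write it as $W_0A_1W_1\cdots A_rW_r$, where:

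* no $W_i$ has a cheap edge;
* each $A_i$ begins and ends with a cheap edge, and all its cheap edges belong to one road;
* the roads of $A_i$ and $A_{i+1}$ are different.

Let $A_i$ have ends $u,u'$, and let $L$ be the lane of its road, say a rising one. Each edge $e$ of $L$ between $u$ and $u'$ joins two consecutive lines $x+y=n$ and $x+y=n+1$, with a different $n$ for each $e$. The path $A_i$ also has an edge joining these two lines. That edge is either $e$ or has length $b$, so its length is at least the nominal length of $e$. By $(**)$, $A_i$ has length at least $|u-u'|-c$.

For $0<i<r$, the ends of $W_i$ lie on different roads, so their distance $\delta$ is at least $k_0$. Hence $W_i$ has length at least $b\delta\ge\delta+c$.

Compared with Euclidean distance, the path thus saves at most $c$ on each of $r$ pieces, pays at least $c$ extra on each of $r-1$ pieces, and saves nothing on $W_0$ and $W_r$. By the triangle inequality, its length is at least $|p-q|-c$. ∎

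### 2.4. Removing the lengths

Apply Proposition 4 with $a=2/3$ and $b=10/9$. Multiply the lengths by $9/2$, so that they become 3 and 5. Regard them as lengths on the coarse grid $3\mathbb Z^2$, whose vertices we call *hubs*. We now build an unweighted spanning subgraph $G$ of the unit grid.

Colour the coarse squares like a chessboard. Assign each horizontal coarse edge to the black square next to it, and each vertical one to the white square next to it. A coarse edge passes through four grid points $u_0,u_1,u_2,u_3$. Let $u_1',u_2'$ be the neighbours of $u_1,u_2$ in the interior of the assigned square. Put the five-edge path $u_0u_1u_1'u_2'u_2u_3$ into $G$. If the coarse edge has length 3, also add the edge $u_1u_2$.

```
           u1'-----u2'
           |       |
   u0------u1 . . .u2------u3
```

Each square is assigned two opposite sides, so each of its four interior points is used exactly once. These gadgets therefore meet only at hubs, and every grid point is within two steps of a hub in $G$. Consequently $d_G(3p,3q)=\frac92d_w(p,q)$ for all $p,q\in\mathbb Z^2$.

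Let $H$ be $G$ enlarged by the factor $3/2$. The images of the hubs $3p$ and $3q$ are at Euclidean distance $\frac92|p-q|$, so Theorem 1 holds for hubs. Moving arbitrary vertices to nearby hubs changes both distances by $O(1)$. This proves Theorem 1. ∎

## 3. Two consequences

The first strengthens [4, Corollaries 3 and 5]. The deduction is the one in [4].

**Corollary 5.** *Some planar unweighted graph on $\mathbb Z^2$, whose edges join points at distance at most 2, satisfies the bounds of Theorem 1.*

*Proof.* For each $u\in\mathbb Z^2$, join $3u$ to the eight grid points around it. For each edge $\{u,u+e\}$ of $G$ with $e\in\{(1,0),(0,1)\}$, also join $3u$ to $3u+2e$. The result is a copy of $G$ with every edge subdivided once and some leaves attached, so it is planar. The graph distance between $3u$ and $3v$ is $2d_G(u,v)=2d_H(\frac32u,\frac32v)$, and every other vertex is adjacent to a point of $3\mathbb Z^2$. Apply Theorem 1. ∎

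The second is [4, Theorem 2], with the error $O(d/\log^{2/3}d)$ improved to $O(d^{4/5})$. The proof in [4] uses round partitions and an iteration over scales. We need only Lemmas 2 and 3.

**Theorem 6.** *There is a set $P\subset\mathbb R^2$ whose points are at least $1/3$ apart, such that every point of the plane is within $1/3$ of $P$, and the graph $\Gamma$ joining points of $P$ at distance at most 1 satisfies*
$$|p-q|\le d_\Gamma(p,q)\le|p-q|+O\big(|p-q|^{4/5}\big).$$

*Proof.* Take $k_0=8$. By (1), each lane $L_B$ has a straight segment such that each of the two lies within distance 2 of the other. Mark points at unit spacing along the whole segment. Call a mark *good* if it is within distance 2 of $R_B$. Every other mark is within distance 2 of $L_B\setminus R_B$, so by (i) all but $O(k^4)$ marks of a bundle of order $k$ are good. By (ii), good marks of different bundles are at least 4 apart.

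Extend the set of all good marks to a maximal set $P$ with pairwise distances at least $1/3$. By maximality, every point of the plane is within $1/3$ of $P$.

The lower bound is immediate. We also have the crude bound $d_\Gamma(p,q)\le\lceil3|p-q|\rceil$: divide the segment $pq$ into that many equal steps, and move each division point by at most $1/3$ into $P$. This settles the case $|p-q|<2$.

If $|p-q|\ge2$, apply Lemma 2 to grid points nearest to $p$ and $q$. We get consecutive marks $z_0,\dots,z_m$ of one bundle, with $z_0$ and $z_m$ within $O(k^4)$ of $p$ and $q$. In particular, $m\le|p-q|+O(k^4)$. Move each mark that is not good by at most $1/3$ into $P$. Two consecutive good marks are adjacent in $\Gamma$. By the crude bound, each of the other $O(k^4)$ steps costs at most 5, and the connections to $p$ and $q$ cost $O(k^4)$. Hence $d_\Gamma(p,q)\le|p-q|+O(k^4)$, where $k=O(|p-q|^{1/5})$. ∎

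## 4. Cutting a convex body into round pieces

This section is independent of the others. Following [4], the *roundness* $C(S)$ of a plane convex body $S$ is the infimum, over distinct $p,q\in S$, of
$$\frac{\text{length of the intersection of $S$ with the perpendicular bisector of }pq}{|p-q|}.$$
Pach and Tardos [4, Theorem 1] proved the next statement for powers of two, with the constant $1/12$. We use their cuts, perpendicular to a diameter, but replace their four-case analysis by a direct estimate.

**Theorem 7.** *For every $n\ge1$, every plane convex body $S$ can be cut into $n$ convex pieces of equal area and roundness at least $\min(C(S),1/11)$. If $n$ is a power of two, then $1/11$ can be replaced by $1/7$.*

*Proof.* Let $xy$ be a diameter of $S$, of length $\Delta$. Cut $S$ by a line $\ell$ perpendicular to $xy$ into parts $S_x\ni x$ and $S_y\ni y$, where $S_x$ has a fraction $\alpha\in(0,1)$ of the area. We claim that
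$$C(S_y)\ge\min\Big(C(S),\frac{1-\sqrt\alpha}{2}\Big).\tag{2}$$

Write $\operatorname{dist}(x,\ell)=\eta\Delta$. The body $S$ lies between the perpendiculars to $xy$ at $x$ and $y$. So the homothety with centre $x$ and ratio $\eta$ maps $S$ into $S_x$. Hence $\eta^2\le\alpha$, and $\operatorname{dist}(y,\ell)\ge(1-\sqrt\alpha)\Delta$.

Let $p,q\in S_y$ be distinct, labelled so that $|y-q|\le|y-p|$. Let $I$ be the chord of $S$ on their perpendicular bisector. If $I$ misses $\ell$, then it lies in $S_y$, and its length is at least $C(S)|p-q|$.

Otherwise, take $u\in I\cap\ell$. The segment $py$ meets the bisector at a point $z=(1-\lambda)p+\lambda y\in S_y$, and
$$\lambda\Delta\ge|z-p|\ge|p-q|/2.$$
The distance to $\ell$ is a nonnegative affine function on $S_y$. Therefore
$$|z-u|\ge\operatorname{dist}(z,\ell)\ge\lambda\operatorname{dist}(y,\ell)\ge\frac{1-\sqrt\alpha}{2}\,|p-q|.$$
Both $z$ and $u$ lie in $I\cap S_y$, so (2) follows. The same bound holds for $S_x$ with $1-\alpha$ in place of $\alpha$.

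For $n\ge2$, cut in the area ratio $\lfloor n/2\rfloor:\lceil n/2\rceil$ and apply induction to both parts. Each part has at most $2/3$ of the area, and $(1-\sqrt{2/3})/2>1/11$. If $n$ is a power of two, every cut halves the area, and $(1-\sqrt{1/2})/2>1/7$. ∎

The abstract of [4] states this result for *$\rho$-fat* bodies, those whose inradius $r$ and circumradius $R$ satisfy $r/R\ge\rho$. To pass to that form, we check that
$$\frac r{2R}\le C(S)\le\frac{6r}R.$$

For the left inequality, take distinct $p,q\in S$ and define $z$ and $\lambda$ as above, with the centre of a largest inscribed disc in place of $y$. The homothety with centre $p$ and ratio $\lambda$ maps this disc to a disc in $S$ centred at $z$. Its diameter is $2\lambda r\ge|p-q|\,r/\Delta$, and $\Delta\le2R$.

For the right inequality, $x$ and the chord on the perpendicular bisector of the diameter $xy$ span a triangle of area at least $C(S)\Delta^2/4$ and perimeter at most $3\Delta$. Its inradius is at least $C(S)\Delta/6\ge C(S)R/6$.

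Thus, for every $n$, every $\rho$-fat plane convex body can be cut into $n$ convex pieces of equal area, each of which is $(\rho/66)$-fat.
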